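\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\QQ}{\mathcal Q^{3\star}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convex bodies with a prescribed Morse--Smale complex]{A conformal construction of convex bodies with a prescribed Morse--Smale complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance from the center of mass of a generic, smooth, homogeneous convex body determines a Morse--Smale complex on $\Sph^2$. Domokos, L\'angi and Szab\'o proved, by an induction based on local truncations, that every combinatorially possible complex arises in this way. We give a short, direct proof. A function with the prescribed complex is written down on a surface glued from unit squares and carried conformally to the round sphere. Its first moment is then made to vanish by raising two of its peaks and applying a M\"obius transformation. If $f$ is the resulting function, then $(1+\varepsilon f)^{1/4}$ is the radial function of the required body for small $\varepsilon>0$. Each step maps gradient lines exactly onto gradient lines, so no stability argument for the complex is needed.
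\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How a solid can rest on a horizontal plane is one of the oldest questions of mechanics; for a recent survey see \cite{LV}. For a smooth, homogeneous convex body $K\subset\R^3$ the answer is encoded in its radial function $r_K:\Sph^2\to(0,\infty)$, where $r_K(u)$ is the distance from the center of mass to $\bd K$ in the direction $u$. The minima, saddles and maxima of $r_K$ are the stable, saddle-type and unstable equilibria of $K$, and we mark them with the colors $S$, $H$ and $U$. V\'arkonyi and Domokos \cite{VD} showed that the numbers of stable and unstable equilibria can be any two positive integers. In particular, both can be one, as they are for the body known as the G\"omb\"oc.

A finer invariant, the \emph{tertiary equilibrium class} of $K$, records how the gradient lines of $r_K$ connect the equilibria. If $r_K$ is a Morse--Smale function, then the lines that start or end at saddles cut the sphere into quadrangles \cite{EHZ}. The resulting \emph{Morse--Smale complex} belongs to a class $\QQ$ of $3$-colored quadrangulations, whose definition we recall in Section~\ref{sec:prelim}. Domokos, L\'angi and Szab\'o \cite{DLS} proved that it is subject to no further restriction. The purpose of this paper is to give a simpler proof of their result.

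\begin{thm}[Domokos, L\'angi and Szab\'o]\label{thm:main}
Let $Q\in\QQ$. Then some homogeneous convex body $K$ with $C^\infty$ boundary has a Morse--Smale radial function $r_K$ whose Morse--Smale complex is isomorphic to $Q$ as a colored graph embedded in $\Sph^2$.
\end{thm}

The proof in \cite{DLS}, the only one we know of, starts from a smoothed G\"omb\"oc and builds $Q$ by successive vertex splittings. Each splitting takes two local truncations, each followed by smoothing. These operations disturb both the gradient field and the center of mass, and most of the work goes into showing that the rest of the complex survives them.

We construct the whole complex at once and deal with the center of mass afterwards. The body with radial function $(1+\varepsilon f)^{1/4}$ is convex for small $\varepsilon>0$, and its center of mass is the origin exactly when the moment
\begin{equation}\label{eq:moment}
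m(f)=\int_{\Sph^2} f(u)\,u \dif u
\end{equation}
vanishes; here $\mathrm{d}u$ is the area element. To make $m(f)$ vanish, we use two operations that respect gradient lines: M\"obius transformations, and raising a peak of $f$ while keeping its level curves. They allow us to concentrate almost all of $f$ in two antipodal peaks of equal mass. The moments of these peaks nearly cancel, and one more M\"obius transformation removes the error. Beyond calculus, we need only Brouwer's fixed point theorem and the uniformization theorem for the sphere. No result of \cite{DLS} or \cite{VD} is used.

Several of the ingredients come from earlier work. Sloan \cite{Sloan} used the substitution $r^4=1+\varepsilon f$ to write down explicit G\"omb\"oc shapes (see also \cite{LW}), and we take one of his functions for the single class with no saddle. Building a flow from standard pieces is customary in the classification of flows on surfaces \cite{Peixoto,OS}, and the complex structure of a flat surface with cone points is classical \cite{Troyanov}. Centering by a M\"obius transformation, found by a topological argument, is familiar from Hersch's lemma \cite{Hersch}; M\"obius centering was applied to polyhedra by Springborn \cite{Springborn} and L\'angi \cite{Langi}. Hersch's lemma itself does not serve here. It transports a measure, and so multiplies the density by a Jacobian, which alters the gradient lines. We have to transport a function, and then centering can be impossible (see Subsection~\ref{subsec:why}). The new step is the use of two peaks to make it possible, in Lemma~\ref{lem:balance}.

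In Section~\ref{sec:prelim} we fix the terminology and reduce Theorem~\ref{thm:main} to Lemma~\ref{lem:main}, a statement about functions on the sphere. That lemma is proved in Section~\ref{sec:proof}. Section~\ref{sec:summary} contains comments on the method, which the proof does not depend on.

\section{Preliminaries and the proof of Theorem~\ref{thm:main}}\label{sec:prelim}

Smooth means $C^\infty$, and gradients on $\Sph^2$ refer to the round metric unless we say otherwise. A \emph{gradient line} is a nonconstant maximal integral curve of the gradient, regarded as an oriented curve with no preferred parameter. A smooth function on $\Sph^2$ is \emph{Morse} if its critical points are nondegenerate. It is \emph{Morse--Smale} if, in addition, their stable and unstable manifolds meet transversally; on a surface this means that no gradient line joins two saddles. The cells of its \emph{Morse--Smale complex} are the connected components of the intersections of these manifolds.

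As in \cite{DLS}, the class $\QQ$ consists of the finite connected graphs embedded in $\Sph^2$, with multiple edges allowed and vertices colored $S$, $H$ or $U$, such that
\begin{itemize}
\item the boundary walk of each face has length four and colors $S,H,U,H$, in this order;
\item each $H$-vertex has degree four.
\end{itemize}
A boundary walk may repeat vertices and edges. If $n_S,n_H,n_U$ count the vertices of the three colors, then there are $4n_H$ edges and $2n_H$ faces, so Euler's formula gives
\begin{equation}\label{eq:euler}
n_S+n_U=n_H+2 .
\end{equation}
The class also has one exceptional member $P_2$, which stands for the complex of a Morse function with one minimum, one maximum and no saddle. Two embedded colored graphs are \emph{isomorphic} if a homeomorphism of the sphere maps one onto the other and preserves colors. Our homeomorphisms will preserve orientation as well.

\begin{defn}
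Two smooth functions on $\Sph^2$ are \emph{equivalent} if one is obtained from the other by finitely many of the following moves:
\begin{itemize}
\item[(A)] replace $f$ by a function $g$ with $\mathrm{d}g=\lambda\dif f$, where $\lambda$ is smooth and positive;
\item[(B)] replace $f$ by $f\circ\varphi^{-1}$, where $\varphi$ is a M\"obius transformation, that is, an orientation-preserving conformal diffeomorphism of $\Sph^2$.
\end{itemize}
A function $f$ is \emph{balanced} if its moment \eqref{eq:moment} is zero.
\end{defn}

\begin{rem}\label{rem:moves}
Move (A) multiplies the gradient, and the Hessian at each critical point, by $\lambda$. A conformal change of the metric also multiplies the gradient by a positive function, so in move (B) the map $\varphi$ carries the gradient lines of $f$ onto those of $f\circ\varphi^{-1}$. Hence a function equivalent to a Morse--Smale function is Morse--Smale, and the two have isomorphic complexes.
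\end{rem}

The theorem rests on the following lemma, which we prove in Section~\ref{sec:proof}.

\begin{lem}\label{lem:main}
Every $Q\in\QQ$ is isomorphic to the Morse--Smale complex of a balanced Morse--Smale function on $\Sph^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the function given by Lemma~\ref{lem:main}. For small $\varepsilon>0$ put
\[
r=(1+\varepsilon f)^{1/4},\qquad K=\{tu : u\in\Sph^2,\ 0\le t\le r(u)\}.
\]
The boundary of $K$ is smooth, since $r$ is smooth and positive.

We have $K=\{N\le 1\}$, where $N(x)=|x|^2/r(x/|x|)^2$ and $N(0)=0$. The Hessian of $N$ is homogeneous of degree zero, and so it tends to twice the identity, uniformly on $\R^3\setminus\{0\}$, as $\varepsilon\to0$. Thus, for small $\varepsilon$, the function $N$ is convex on every segment missing the origin, and by continuity on every segment. Hence $K$ is convex.

In polar coordinates,
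\[
\int_K x\dif x=\frac14\int_{\Sph^2} r(u)^4\,u\dif u=\frac14\int_{\Sph^2}u\dif u+\frac{\varepsilon}{4}\,m(f)=0 .
\]
So the center of mass of $K$ is the origin, and $r_K=r$. Since $r$ is obtained from $f$ by move (A), Remark~\ref{rem:moves} completes the proof.
\end{proof}

\begin{rem}
One may also draw the complex on $\bd K$, using the metric induced from $\R^3$. The two complexes correspond under central projection (cf.\ \cite{LLD}). Indeed, the induced metric pulls back to $\gamma=r^2\gamma_0+\mathrm{d}r\otimes\mathrm{d}r$, where $\gamma_0$ is the round metric. The round gradient $v$ of $r$ satisfies $\gamma(v,\cdot)=(r^2+|v|^2)\dif r$, so it is a positive multiple of the $\gamma$-gradient.
\end{rem}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

We divide the argument into three independent statements.

\begin{lem}[Gluing squares]\label{lem:squares}
Every $Q\in\QQ$ other than $P_2$ is isomorphic to the Morse--Smale complex of a Morse--Smale function on $\Sph^2$.
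\end{lem}

\begin{lem}[Balancing]\label{lem:balance}
If a smooth function on $\Sph^2$ has at least two strict local maxima, or at least two strict local minima, then it is equivalent to a balanced function.
\end{lem}

\begin{lem}[Sloan's example]\label{lem:sloan}
There is a balanced Morse function on $\Sph^2$ with exactly two critical points.
\end{lem}

These imply Lemma~\ref{lem:main}. For $Q=P_2$ we use Lemma~\ref{lem:sloan}. Otherwise $n_H\ge1$, so $n_S\ge2$ or $n_U\ge2$ by \eqref{eq:euler}. Then Lemma~\ref{lem:balance} applies to the function given by Lemma~\ref{lem:squares}, and by Remark~\ref{rem:moves} the balanced function it yields is Morse--Smale, with complex isomorphic to $Q$.

\subsection{Proof of Lemma~\ref{lem:squares}}

We use the uniformization theorem in the following form (see \cite[\S27]{Forster}): \emph{a Riemann surface homeomorphic to $\Sph^2$ is biholomorphic to the Riemann sphere.} Stereographic projection identifies the latter conformally with the round sphere.

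\emph{The surface.}
For each face of $Q$ take a copy of the square $[0,1]^2$. Color its corner $(0,0)$ by $S$, its corner $(1,1)$ by $U$, and the other two by $H$. Each edge of $Q$ corresponds to two sides, possibly of the same square; glue them by the isometry that matches the colors. The resulting surface $X$ is homeomorphic to $\Sph^2$ by a map taking the corners and sides to the vertices and edges of $Q$. We orient $X$ by this map.

Let $X^\circ$ be $X$ with its $S$- and $U$-vertices removed. Four right angles meet at each $H$-vertex, so $X^\circ$ is locally isometric to the plane, and the orientation-preserving local isometries into $\C$ form a holomorphic atlas on it. Near an $S$- or $U$-vertex of degree $k$, the surface is a cone of angle $k\pi/2$, with positively oriented polar coordinates $\rho\le 1/4$ and $\theta$ modulo $k\pi/2$. There we add the chart
\[
w=\rho^{4/k}e^{4i\theta/k}.
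\]
It is compatible with the others, because away from the vertex it is locally a branch of $(\rho e^{i\theta})^{4/k}$. Thus $X$ is a Riemann surface, and by uniformization we may identify it with $\Sph^2$. On $X^\circ$ the round metric is then conformal to the flat one.

\emph{The function.}
Choose a smooth, even, $2$-periodic function $\alpha:\R\to\R$ with $\alpha'>0$ on $(0,1)$ and
\[
\alpha(t)=t^2 \ \text{ for } |t|\le\tfrac13,\qquad
\alpha(t)=1-(t-1)^2\ \text{ for } |t-1|\le\tfrac13 .
\]
On every square put
\[
F(x,y)=\alpha(x)+\alpha(y).
\]
This expression is symmetric in $x$ and $y$, so it is determined by the coloring of the square. When the squares along an edge or around an $H$-vertex are unfolded into the plane, adjacent squares are mirror images of each other, colors included. Since $\alpha$ is symmetric about $0$ and about $1$, the same formula describes $F$ on the whole unfolded figure. Hence $F$ is well defined on $X$ and smooth on $X^\circ$. Near an $H$-vertex, placed at $(1,0)$, it equals $1-(x-1)^2+y^2$, so it has a nondegenerate saddle there.

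The flat gradient of $F$ is $(\alpha'(x),\alpha'(y))$. It vanishes only at the corners, and its flow moves the two coordinates independently. Consequently:
\begin{itemize}
\item[($*$)] each open side of a square is a gradient line, running from $S$ to $H$ or from $H$ to $U$, and each open square is a union of gradient lines running from its $S$-corner to its $U$-corner.
\end{itemize}

It remains to adjust $F$ at the cone points. For $\rho\le1/4$ we have $F=\rho^2$ at an $S$-vertex and $F=2-\rho^2$ at a $U$-vertex. In these formulas replace $\rho^2$ by $h(\rho)$, where $h$ is smooth with $h'>0$ on $(0,1/4]$, equals $\rho^2$ near $1/4$, and equals $\rho^{8/k}$ near $0$. The new function $f$ is $|w|^2$ or $2-|w|^2$ near the vertex. It is therefore a Morse function on all of $X$, whose minima, saddles and maxima are the $S$-, $H$- and $U$-vertices.

On $X^\circ$, passing from $F$ to $f$ and from the flat metric to the round one only multiplies the gradient by a positive function. So ($*$) holds for the round gradient of $f$. In particular, no gradient line joins two saddles, and the cells of the Morse--Smale complex of $f$ are exactly the vertices, the open sides and the open squares. \qed

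\subsection{Proof of Lemma~\ref{lem:balance}}

Let $f$ be the given function. Changing the signs of all functions preserves both equivalence and balance, so we may assume that $f$ has two strict local maxima. By move (B), we may place them at antipodal points $e$ and $-e$.

\emph{Raising the two peaks.}
Let $V_\pm$ be the closed spherical cap of radius $\eta$ about $\pm e$. We take $\eta>0$ so small that the caps are disjoint and $f$ attains its maximum over $V_\pm$ only at $\pm e$. Choose $c_\pm$ with
\[
\max_{\bd V_\pm} f<c_\pm<f(\pm e),
\]
and a smooth nondecreasing function $\psi_\pm:\R\to[0,\infty)$ that vanishes exactly on $(-\infty,c_\pm]$. Let $b_\pm$ equal $\psi_\pm\circ f$ on $V_\pm$ and zero elsewhere. This function is smooth, because it vanishes near $\bd V_\pm$, and it is positive at $\pm e$. Scale $\psi_\pm$ so that $\int_{\Sph^2} b_\pm\dif u=1/2$, and put
\[
f_\eta=\eta f+b_++b_- .
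\]
Then $\mathrm{d}f_\eta=\lambda\dif f$, where $\lambda=\eta+\psi_\pm'\circ f$ on $V_\pm$ and $\lambda=\eta$ elsewhere. So $f_\eta$ is obtained from $f$ by move (A).

\emph{Removing the moment.}
For $a\in\R^3$ with $|a|\le1/2$ and $u\in\Sph^2$, let
\[
s_a(u)=\frac{1-|a|^2}{|u+a|^2},\qquad \varphi_a(u)=a+s_a(u)(u+a).
\]
This is the standard family of M\"obius transformations of $\Sph^2$. Indeed, expanding the square gives $|\varphi_a(u)|^2=1$. The map $\varphi_a$ is an inversion composed with translations, so it is conformal and stretches lengths at $u$ by the factor $s_a(u)$. It preserves the orientation of $\Sph^2$, because it depends continuously on $a$ and $\varphi_0$ is the identity.

It suffices to find $\eta$ and $a$ for which $M_\eta(a)=m(f_\eta\circ\varphi_a^{-1})$ is zero. By a change of variables,
\[
M_\eta(a)=\int_{\Sph^2} f_\eta(u)\,W(a,u)\dif u,\qquad\text{where}\quad W(a,u)=s_a(u)^2\,\varphi_a(u).
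\]
The map $W$ is bounded and uniformly continuous, and $b_\pm$ is nonnegative, has integral $1/2$ and is supported within distance $\eta$ of $\pm e$. Hence, as $\eta\to0$, the continuous maps $M_\eta$ converge uniformly on $\{|a|\le1/2\}$ to
\[
M_0(a)=\tfrac12\bigl(W(a,e)+W(a,-e)\bigr).
\]
Up to errors of order $|a|^2$ we have $s_a(u)=1-2\langle a,u\rangle$ and $\varphi_a(u)=u+2a-2\langle a,u\rangle u$, and so $W(a,u)=u+2a-6\langle a,u\rangle u$. Therefore
\[
M_0(a)=La+O(|a|^2),\qquad\text{where}\quad La=2a-6\langle a,e\rangle e .
\]
The linear map $L$ is symmetric with eigenvalues $2,2,-4$, so $\|L^{-1}\|=1/2$.

Fix $\delta\in(0,1/2]$ such that $|M_0(a)-La|\le\delta$ on the ball $B=\{|a|\le\delta\}$. Then fix $\eta$ such that $|M_\eta-M_0|\le\delta$ on $B$. The continuous map
\[
a\longmapsto L^{-1}\bigl(La-M_\eta(a)\bigr)
\]
sends $B$ into itself, so it has a fixed point $a$ by Brouwer's theorem. At this point $M_\eta(a)=0$. Thus $f_\eta\circ\varphi_a^{-1}$ is balanced and equivalent to $f$. \qed

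\subsection{Proof of Lemma~\ref{lem:sloan}}

We verify the second example of \cite{Sloan}. Write the points of $\Sph^2$ as $(\zeta,z)\in\C\times\R$, and let
\[
f(\zeta,z)=\re\bigl(\zeta e^{-iP(z)}\bigr),\qquad P(z)=\frac{\pi}{2}(3z-z^3).
\]
This is the linear function $\re\zeta$ composed with the diffeomorphism $(\zeta,z)\mapsto(\zeta e^{-iP(z)},z)$ of $\Sph^2$. So it has exactly two critical points, both nondegenerate.

If $\zeta=\sqrt{1-z^2}\,e^{i\theta}$, then $f=\sqrt{1-z^2}\cos(\theta-P(z))$ and the area element is $\mathrm{d}\theta\dif z$. Integrating first in $\theta$, we get $\int_{\Sph^2} fz\dif u=0$ and
\[
\int_{\Sph^2} f\zeta\dif u=\pi\int_{-1}^1(1-z^2)e^{iP(z)}\dif z=\frac23\int_{-\pi}^{\pi}e^{it}\dif t=0 .
\]
Hence $m(f)=0$. \qed

\section{Summary and related issues}\label{sec:summary}

The proof meets the three requirements of Theorem~\ref{thm:main} one at a time. The squares give the complex, the two peaks fix the center of mass, and a small $\varepsilon$ gives convexity. In particular, $r_K$ can be taken arbitrarily close to $1$ in the $C^\infty$ topology. We end with two comments on the scope of the method.

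\subsection{Gradient fields that are not generic}

Lemma~\ref{lem:balance} assumes neither nondegeneracy nor transversality, so the same argument realizes entire gradient fields.

\begin{thm}\label{thm:fields}
Let $v$ be the gradient, in any smooth Riemannian metric on $\Sph^2$, of a smooth function with at least two strict local maxima or at least two strict local minima. Then there are a homogeneous convex body $K$ with smooth boundary and a diffeomorphism of $\Sph^2$ that carries $v$ to $\mu\nabla r_K$ for some smooth positive function $\mu$.
\end{thm}

\begin{proof}
By the existence of isothermal coordinates and uniformization, after a diffeomorphism the metric is conformal to the round one. Apply Lemma~\ref{lem:balance}, and define $K$ as in the proof of Theorem~\ref{thm:main}. Each step either transports the field by a diffeomorphism or multiplies it by a smooth positive function.
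\end{proof}

The field $v$ may have saddle-nodes and saddle-saddle connections. Families of convex bodies passing through such bifurcations were constructed with truncations by Domokos, Holmes and L\'angi \cite{DHL}; Theorem~\ref{thm:fields} concerns a single field.

\subsection{The class with no saddle}\label{subsec:why}

The hypothesis of Lemma~\ref{lem:balance} cannot be dropped, which is why $P_2$ is treated separately. Let $g$ be equivalent to a nonzero linear function, and let $p$ and $q$ be its maximum and minimum points. Both moves preserve the property that the sets $\{g>t\}$, for $g(q)<t<g(p)$, are spherical caps. Each of these caps contains $p$ but not $q$, so its center has a positive inner product with $p-q$. The integral of $u$ over a cap is a positive multiple of its center, and
\[
m(g)=\int_{g(q)}^{g(p)}\Bigl(\int_{\{g>t\}}u\dif u\Bigr)\dif t .
\]
Hence $\langle m(g),p-q\rangle>0$, and $g$ is not balanced. Sloan's function escapes this obstruction because its level curves are twisted.

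\end{document}
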